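\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem*{theoremA*}{Theorem A}
\newtheorem*{theoremB*}{Theorem B}
\newtheorem*{theoremC*}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
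\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\ecodim}{ecodim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Mon}{Mon}

\numberwithin{equation}{section}

\begin{document}

\title{Orders of generators and multiplicities of flat local extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)\to(S,\n)$ be a flat local extension with $\dim R=d$, and suppose that $\m S$ has minimal generators of orders $t_1\le\dots\le t_r$. Meng proved that $e(S)\ge t_1\cdots t_{r-d}\,e(R)$ when $\dim S=d$, $S$ is standard graded and $\m S$ is homogeneous. We prove a stronger inequality with no grading, in every characteristic, whenever the closed fiber is Cohen--Macaulay. The bound is attained for every $R$ and every choice of the $t_i$. We also show that the graded statement holds for all closed fibers, and that the inequality is false for flat local extensions in general.
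\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}
The study of Hilbert--Samuel multiplicities along flat maps goes back to a conjecture of Lech \cite{Lech60}.

\begin{conjecture}\label{conj:Lech}
Every flat local map $(R,\m)\to(S,\n)$ of Noetherian local rings satisfies $e(R)\le e(S)$.
\end{conjecture}

For a long time only special cases were known, among them:
\begin{enumerate}
\item base rings of dimension at most two, and complete intersection fibers \cite{Lech60,Lech64};
\item base rings that are strict complete intersections \cite{HUB};
\item base rings of dimension three containing a field \cite{Ma17};
\item standard graded base rings over a perfect field \cite{Ma23}.
\end{enumerate}
A proof of the whole conjecture was recently given in a preprint of OpenAI \cite{OpenAI}.

When $R$ is singular and $\m$ lies deep inside $\n$, one expects $e(S)$ to be much larger than $e(R)$. Put $d=\dim R$ and $r=\edim R$. Let $x_1,\dots,x_r$ generate $\m S$, with $x_i\in\n^{t_i}$ and $1\le t_1\le\dots\le t_r$. Building on work of Hanes \cite{Hanes}, Meng \cite[Theorem A]{Meng} proved
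\begin{equation}\label{eq:Meng}
e(S)\ge t_1\cdots t_{r-d}\,e(R)
\end{equation}
under two hypotheses. The first is that, up to completion, $S$ is standard graded over a field and $x_i$ is a form of degree $t_i$. The second is that $\dim S=\dim R$. The factor $t_1\cdots t_{r-d}$ is not provided by Conjecture~\ref{conj:Lech}. We show that either hypothesis can be removed, but not both.

Our main result removes the first. Write $\ecodim=\edim-\dim$ and put $c=\ecodim S-\ecodim R$.

\begin{theoremA*}[See Theorem~\ref{thm:A} and Proposition~\ref{prop:sharp}]
Let $(R,\m)\to(S,\n)$ be a flat local map of Noetherian local rings, with $x_i$ and $t_i$ as above. Assume that $S/\m S$ is Cohen--Macaulay, as is the case when $\dim S=\dim R$. Then $c\ge0$, and:
\begin{enumerate}
\item $e(S)\ge(1+c)\,t_1\cdots t_{r-d}\,e(R)$.
\item If the $x_i$ lie in $R$, then more precisely
\[
e(S)\ge(1+c)\,e\big(R[W_1,\dots,W_r]/(W_1^{t_1}-x_1,\dots,W_r^{t_r}-x_r)\big).
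\]
\end{enumerate}
Both bounds are attained for every $R$, all $t_i$ and every $c\ge 0$, and in \textup{(2)} for every choice of the generators $x_i$ of $\m$.
\end{theoremA*}

There is no restriction on the characteristic or on the residue fields. For instance, if $\dim S=\dim R$ and $\m\subset\n^t$, then $e(S)\ge t^{\ecodim R}e(R)$. For $R=k[[x_1,x_2]]/(x_1x_2)$, part (2) improves the bound $2t_1$ of \eqref{eq:Meng} to $t_1+t_2$.

If the grading is kept, nothing need be assumed about the fiber.

\begin{theoremB*}[See Theorem~\ref{thm:B}]
If, up to completion, $S$ is standard graded and $x_i$ is a form of degree $t_i$, then \eqref{eq:Meng} holds, whatever the dimension and depth of $S/\m S$.
\end{theoremB*}

Conjecture~\ref{conj:Lech} reduces by localization to the case $\dim S=\dim R$, so one might hope that \eqref{eq:Meng} holds for all flat local maps. However, orders can drop under localization, and the general statement fails already for fibers of dimension one.

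\begin{theoremC*}[See Theorems~\ref{thm:Cp} and~\ref{thm:C0}]\leavevmode
\begin{enumerate}
\item For every Noetherian local ring $R$ of characteristic $p>0$, $p$ prime, there is a constant $C$ with the following property. For every $t$ there is a flat local map $R\to S$ with $\dim S=\dim R+1$, $\m\subset\n^t$ and $e(S)\le C$.
\item Let $k$ be any field and $R=k[x_1,x_2]/(x_1^2,x_2^2)$. For every $t\ge2$ there is a flat local map $R\to S$ with $\dim S=1$, $\m\subset\n^t$ and $e(S)\le16(t-1)\,e(R)$. This violates \eqref{eq:Meng} for $t\ge15$.
\end{enumerate}
\end{theoremC*}

The proof of Theorem~A does not use the theorem of \cite{OpenAI}, but it owes its framework to that paper. There a free complex is twisted on a blowup by the vector bundles of Eisenbud and Schreyer \cite{ES}, and the resulting estimate is applied by means of the normalized lengths of \cite{CLMST} and Heitmann's Brian\c con--Skoda theorem \cite{Heitmann}. The use of Cohen factorizations and free complexes for this problem comes from \cite{Ma17,IMW}. The additional idea here is to resolve $S$ over a quotient of the Cohen factorization in which the relations $x_i\in\n^{t_i}$ already hold. For this we prove a form of the estimate that has no error term, allows differentials of different orders, and measures those orders only modulo a nilpotent ideal.

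Theorem~B combines Meng's Hilbert series computation with a splitting argument of Vasconcelos \cite{Vas}. Theorem~C uses the extension theorem of Thomason and Trobaugh \cite{TT}, and a passage from complexes to modules in the manner of Roberts and Srinivas \cite{RS}. See \cite{Ma26} for other recent counterexamples involving modules of finite projective dimension.

Section~\ref{se:notation} fixes notation and states the results we quote. Section~\ref{se:roots} treats the extensions obtained by adjoining roots of the $x_i$. Section~\ref{se:length} proves a lower and an upper bound for length functions. Theorem~A is proved in Section~\ref{se:main}, and Theorems~B and~C in Section~\ref{se:fibers}.

\section{Preliminaries, notations and assumptions}\label{se:notation}
Rings are commutative. They are Noetherian, except for the rings $B$ that carry a length function.

\begin{assumption}\label{ass:main}
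The map $(R,\m,k)\to(S,\n,K)$ is flat and local, $d=\dim R$ and $r=\edim R$. The sequence $x=(x_1,\dots,x_r)$ generates $\m S$, and $1\le t_1\le\dots\le t_r$ are integers with $x_i\in\n^{t_i}$. We put $\tau=t_1\cdots t_r$ and $c=\ecodim S-\ecodim R$.
\end{assumption}

Flatness gives
\begin{equation}\label{eq:flat}
\m^jS/\m^{j+1}S\cong(\m^j/\m^{j+1})\otimes_kS/\m S,
\end{equation}
so $x$ generates $\m S$ minimally.

We write $l(M)$ for length and $\n_A$ for the maximal ideal of a local ring $A$. For a sequence $z=(z_1,\dots,z_n)$ put $z^{[j]}=(z_1^j,\dots,z_n^j)$. If $M$ is a finite $A$-module, $z_i\in\n_A$ and $l(M/zM)<\infty$, then $e(z;M)$ is the multiplicity in dimension $n$. Thus it is zero when $\dim M<n$. We use the associativity formulas freely, together with the following facts.
\begin{enumerate}
\item[(M1)] $l(M/z^{[j]}M)/j^n$ is at least $e(z;M)$ and tends to it \cite[\S14]{Mat}.
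\item[(M2)] If $z$ is a system of parameters of $A$ and $z_i\in\n_A^{\nu_i}$, then $e(z;A)\ge\nu_1\cdots\nu_n\,e(A)$ \cite[Theorem 14.9]{Mat}.
\item[(M3)] $e(I)\le(\dim A)!\,e(A)\,l(A/I)$ for every $\n_A$-primary ideal $I$ \cite{Lech60}.
\item[(M4)] If $A$ is complete and $\q$ is a prime with $\dim A_\q+\dim A/\q=\dim A$, then $e(A_\q)\le e(A)$ \cite[(40.1)]{Nagata}.
\end{enumerate}

\begin{definition}
Let $\fa$ be a finitely generated ideal of a ring $B$. A \emph{length function} on $(B,\fa)$ assigns a value $\lambda(M)\in[0,\infty]$ to each $B$-module $M$ killed by a power of $\fa$. We require that $\lambda(0)=0$, that $\lambda$ be additive on short exact sequences, and that $\lambda(M)$ be the supremum of the values on finitely generated submodules of $M$.
\end{definition}

\begin{theorem}[Cai--Lee--Ma--Schwede--Tucker]\label{thm:CLMST}
Let $D$ be a complete local domain with perfect residue field of characteristic $p>0$. There are a $D$-algebra $B$ and a length function $\lambda$ on $(B,\n_DB)$ such that
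\begin{equation}\label{eq:param}
\lambda(B/zB)=e(z;D)\quad\text{for every system of parameters $z$ of $D$.}
\end{equation}
\end{theorem}

Here $\lambda$ is Faltings' normalized length \cite[\S2.2, Proposition 2.2.6]{CLMST}. In mixed characteristic, $B$ is the perfectoidization $D^{A_\infty}_{\mathrm{perfd}}$ and \eqref{eq:param} is \cite[Corollary 4.0.18]{CLMST}. In characteristic $p$, $B$ is the perfection of $D$. The same paper identifies $\lambda(B/zB)$ with the Hilbert--Kunz multiplicity of $(z)$, which is $e(z;D)$ by (M1).

\begin{theorem}[Heitmann]\label{thm:BS}
Let $D$ be a complete local domain of residue characteristic $p>0$, let $\fc$ be an ideal generated by $N$ elements, and let $q>N$. Then $\overline{\fc^{\,q}}\subset\fc^{\,q-N}D'$ for some module-finite extension domain $D'$ of $D$.
\end{theorem}

In mixed characteristic this is \cite[Theorem 2.13]{Heitmann}. In characteristic $p$ it is elementary: if $a\in\overline{\fc^{\,q}}$, then $a^Q\in\fc^{(q-1)Q}\subset(\fc^{\,q-N})^{[Q]}$ for a large power $Q$ of $p$, and one takes $Q$-th roots.

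Since $K/k$ may be inseparable, we have to choose a Cohen factorization with some care.

\begin{lemma}\label{lem:Cohen}
Let $R\to S$ be a local map of complete local rings of residue characteristic $p>0$. It factors as $R\to T\to S$, where $T$ is complete local and flat over $R$, the ring $T/\m T$ is regular, $T\to S$ is surjective, and $T\otimes_R\kappa(\p)$ is regular for every prime $\p$ with $\dim R/\p=\dim R$.
\end{lemma}

\begin{proof}
Let $\fa$ be the intersection of those primes $\p$ of maximal dimension that contain $p$. If there are any, the Cohen--Gabber theorem \cite[Th\'eor\`eme 7.1]{GO} says that the reduced equidimensional ring $R/\fa$ is finite, torsion-free and generically \'etale over a power series ring over a suitable coefficient field $k$. Let $C$ be a Cohen ring of $k$. The map $C\to k\to R/\fa$ lifts to a map $C\to R$ by \cite[$0_{\mathrm{IV}}$, 19.8.6]{EGA}. If there are no such primes, take any coefficient map $C\to R$. In both cases, each $R/\p$ of maximal dimension is a finite, generically separable extension of a $C$-subalgebra $A$ of the form $C[[X]]$ or $k[[X]]$.

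By \cite[Theorem 1.1]{AFH}, the map $C\to S$ factors as $C\to V\to S$, with $V$ complete local and flat over $C$, $V/pV$ regular and $V\to S$ surjective. Write $R$ as a quotient of $C[[Y]]$ and put
\[
T=V\widehat\otimes_CR=V[[Y]]\otimes_{C[[Y]]}R.
\]
This ring is flat over $R$ with closed fiber $V/pV$, and it maps onto $S$. Moreover $T/\p T=(V\widehat\otimes_CA)\otimes_AR/\p$, and $V\widehat\otimes_CA$ is the regular ring $V[[X]]$ or $(V/pV)[[X]]$. Hence $T\otimes_R\kappa(\p)$ is \'etale over a localization of a regular ring.
\end{proof}

\section{Standard sets and root extensions}\label{se:roots}
We recall the counting device of \cite[Section 3]{Meng}. Let $k[W_1,\dots,W_r]/\fa$ be a standard graded ring of dimension $d$ and multiplicity $e$. The monomials outside an initial ideal of $\fa$ form a basis $\Gamma$ of this ring, called a \emph{standard set}. It has a finite Stanley decomposition
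\begin{equation}\label{eq:Stanley}
\Gamma=\bigsqcup_\alpha u_\alpha\cdot\Mon(W_i:i\in\sigma_\alpha),
\end{equation}
where the $u_\alpha$ are monomials and $\Mon$ denotes the set of monomials in the given variables. We have $|\sigma_\alpha|\le d$ for all $\alpha$, with equality for exactly $e$ indices.

\begin{definition}
For elements $x_1,\dots,x_r$ of the maximal ideal of a local ring $A$ and positive integers $t_1,\dots,t_r$, the \emph{root extension} is
\[
A_{x,t}=A[W_1,\dots,W_r]/(W_1^{t_1}-x_1,\dots,W_r^{t_r}-x_r).
\]
It is a local ring with the same residue field as $A$, free of rank $\tau=t_1\cdots t_r$ over $A$.
\end{definition}

Suppose that $x$ minimally generates $\m\subset R$. Then the maximal ideal of $R_{x,t}$ is $(W)$. Let $I_j\subset R$ be generated by the monomials in $x$ of weight at least $j$, where $x_i$ has weight $t_i$. Then
\begin{equation}\label{eq:weighted}
(W)^j=\bigoplus_{0\le\alpha_i<t_i}I_{j-|\alpha|}W^\alpha .
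\end{equation}
Taking $j=2$ shows that $\edim R_{x,t}=r$.

\begin{lemma}\label{lem:root}
Let $x_1,\dots,x_r$ minimally generate the maximal ideal $\m$ of a $d$-dimensional local ring $R$, and let $t_1\le\dots\le t_r$. Then $e(R_{x,t})\ge t_1\cdots t_{r-d}\,e(R)$. Equality holds if $x_{r-d+1},\dots,x_r$ generate a reduction of $\m$.
\end{lemma}

\begin{proof}
Put $I=\m R_{x,t}$, so that $e(I)=\tau e(R)$. Let $\Gamma$ be a standard set for $\gr_{(W)}R_{x,t}$. The associated graded ring of $R_{x,t}/I^j$ is spanned by the monomials of $\Gamma$ outside $(W_1^{t_1},\dots,W_r^{t_r})^j$. The piece of \eqref{eq:Stanley} with index $\alpha$ contains at most $\binom{j+|\sigma_\alpha|-1}{|\sigma_\alpha|}\prod_{i\in\sigma_\alpha}t_i$ of them. Therefore
\[
\tau e(R)=e(I)\le\sum_{|\sigma_\alpha|=d}\ \prod_{i\in\sigma_\alpha}t_i\le t_{r-d+1}\cdots t_r\,e(R_{x,t}).
\]
If the last $d$ generators form a reduction, then also
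\[
e(R_{x,t})\le e(W_{r-d+1},\dots,W_r;R_{x,t})=\frac{\tau e(R)}{t_{r-d+1}\cdots t_r}.\qedhere
\]
\end{proof}

\section{Length functions and free complexes}\label{se:length}
This section refines the estimate for complexes in \cite[Section 2]{OpenAI}. Until the end of the proof of Proposition~\ref{prop:lower} we work in the following setting.

\begin{assumption}\label{ass:complex}
The ideal $\fv$ of a ring $B$ is generated by $v=(v_1,\dots,v_n)$, where $n\ge1$, and $\lambda$ is a length function on $(B,\fv)$. Further,
\[
F:\quad0\to F_n\xrightarrow{\partial_n}\cdots\xrightarrow{\partial_1}F_0\to0
\]
is a complex of free $B$-modules of finite ranks $\beta_i$, with $\sum(-1)^i\beta_i=0$, such that every $F[1/v_k]$ is exact.
\end{assumption}

Call a $B$-module \emph{null} if each of its cyclic submodules is killed by a power of $\fv$ and has $\lambda=0$. Null modules are closed under submodules, quotients, extensions and direct limits. A module killed by a power of $\fv$ is null exactly when $\lambda$ vanishes on it.

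Put $\mu(M)=\lambda(M/\fv M)$. The surjection $(M/\fv M)[Z_1,\dots,Z_n]\to\gr_\fv M$ shows that
\begin{equation}\label{eq:qr}
\lambda(M/\fv^jM)\le\binom{j+n-1}{n}\mu(M).
\end{equation}

\begin{definition}
A $B$-module $M$ is \emph{quasi-regular} if $\mu(M)<\infty$ and equality holds in \eqref{eq:qr} for all $j\ge1$. In that case the above surjection has null kernel.
\end{definition}

\begin{lemma}\label{lem:qr}\leavevmode
\begin{enumerate}
\item If $\lambda(M/v^{[j]}M)=j^n\mu(M)<\infty$ for all $j$, then $M$ is quasi-regular.
\item Let $0\to M'\to M\to M''\to0$ be exact, with $M$ quasi-regular and $\mu(M')+\mu(M'')\le\mu(M)$. Then this inequality is an equality, $M'$ and $M''$ are quasi-regular, and every $(M'\cap\fv^jM)/\fv^jM'$ is null.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The monomials in $v$ with all exponents less than $j$, ordered by degree, give a filtration of $M/v^{[j]}M$ with $j^n$ factors. Each is a quotient of $M/\fv M$, so each has length exactly $\mu(M)$. The factors of degree less than $j$ make up $M/\fv^jM$.

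(2) In the exact sequence $M'/\fv^jM'\to M/\fv^jM\to M''/\fv^jM''\to0$, apply \eqref{eq:qr} to the outer terms. The hypotheses force equality throughout, and force the first map to have null kernel.
\end{proof}

\begin{notations}\label{not:G}
Let $M$ be quasi-regular and put $\PP=\operatorname{Proj}\ZZ[Z_1,\dots,Z_n]$. Let $Z_k$ act on $\bigoplus_j\fv^jM$ as $v_k$, raising degrees by one, and let $\cM$ be the associated quasi-coherent sheaf on $\PP$. For a vector bundle $\cE$ on $\PP$ and $b\in\ZZ$, let $C(b)$ be the \v Cech complex of $\cM\otimes\cE(b)$ for the standard cover. It is a complex of $B$-modules in degrees $0,\dots,n-1$.

The inclusions $\fv^{j+1}M\subset\fv^jM$ give $\fv C(b)\subset C(b+1)\subset C(b)$. On the chart $Z_k\ne0$, multiplication by $v_k$ is an isomorphism from $\cM(b)$ onto $\cM(b+1)$. By quasi-regularity,
\begin{equation}\label{eq:layer}
C(b)/C(b+1)\simeq R\Gamma(\PP,\cE(b))\otimes^L_\ZZ M/\fv M\quad\text{modulo null modules.}
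\end{equation}

Let $\delta$ be a sequence of integers $0=\delta_0\le\dots\le\delta_n$ such that the entries of $\partial_i$ lie in $\fv^{\delta_i-\delta_{i-1}}+\ann M$. The zero sequence always qualifies. Let $G(b)$ be the total complex of
\[
F_n\otimes C(b-\delta_n)\to\cdots\to F_1\otimes C(b-\delta_1)\to F_0\otimes C(b),
\]
in which $F_i$ contributes $-i$ to the cohomological degree. Put
\[
\chi(M,\cE,\delta)=\sum_m(-1)^m\lambda\big(H^mG(0)\big),\qquad\chi(M)=\chi(M,\cO,0).
\]
\end{notations}

Part (1) of the next lemma shows that these numbers are defined. We write $\chi(\cE(b))$ for the alternating sum of the ranks of the groups $H^m(\PP,\cE(b))$.

\begin{lemma}\label{lem:chi}\leavevmode
\begin{enumerate}
\item For $N\gg0$, the module $H^mG(0)$ is a submodule of $H^m(G(0)/G(N))$ and a quotient of $H^{m-1}(G(-N)/G(0))$. It is killed by a power of $\fv$, and $\lambda$ is finite on it.
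\item We have
\[
\chi(M,\cE,\delta)=(\rank\cE)\,\chi(M)+\mu(M)\sum_{i=1}^n(-1)^i\beta_i\sum_{b=-\delta_i}^{-1}\chi(\cE(b)).
\]
\item $\chi(M)\le\lambda(H_0(F)\otimes_BM)$.
\item In the situation of Lemma~\ref{lem:qr}\textup{(2)}, $\chi(M)=\chi(M')+\chi(M'')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $F[1/v_k]$ is contractible. So for some $a$ there are homotopies $h_k$ on $F$ with $\partial h_k+h_k\partial=v_k^a$. On any intersection of charts contained in $\{Z_k\ne0\}$, the map $v_k^{-a}h_k$ is a null homotopy, in the direction of $F$, for the inclusion $G(b+a)\subset G(b)$. Hence this inclusion is zero on the cohomology of each graded piece of the filtration by \v Cech degree. There are $n$ pieces, so $G(b+N)\to G(b)$ is zero on cohomology for $N\ge na$. The first assertion follows from the long exact sequences, and the second from \eqref{eq:layer}.

(2) The complex $G(0)$ for the zero sequence is a subcomplex of the one for $\delta$. The quotient is built from the complexes $F_i\otimes C(b)/C(b+1)$ with $-\delta_i\le b<0$. By \eqref{eq:layer}, it therefore suffices to treat $\delta=0$. In that case $G(0)/G(1)$ has Euler characteristic zero, because $\sum(-1)^i\beta_i=0$. So $\chi(M,\cE,0)$ is unchanged when $\cE$ is twisted. It is also additive in $\cE$, and $K_0(\PP)$ is generated by the classes of the $\cO(j)$.

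(3) Take $\cE=\cO$ and $\delta=0$. For $b<0$ the cohomology of $\cO(b)$ lies in degree $n-1$. So $G(-N)/G(0)$ has null cohomology in degrees below $-1$, and $H^mG(0)$ is null for $m<0$. For $b\ge0$ we have $R\Gamma(\PP,\cO(b))=\ZZ[Z]_b$, so the natural map $M/\fv^NM\to C(0)/C(N)$ is a quasi-isomorphism modulo null modules. By (1),
\[
\lambda(H^mG(0))\le\lambda\big(H_{-m}(F\otimes M/\fv^NM)\big).
\]
The right side is zero for $m>0$, and at most $\lambda(H_0(F)\otimes M)$ for $m=0$.

(4) The sequence $0\to\bigoplus\fv^jM'\to\bigoplus\fv^jM\to\bigoplus\fv^jM''\to0$ is exact modulo null modules. Forming \v Cech complexes is exact and preserves null modules.
\end{proof}

\begin{proposition}\label{prop:lower}
Adopt Assumption~\ref{ass:complex}. Let $\fw$ be an ideal of $B$ and let $0=\delta_0<\delta_1<\dots<\delta_n$ be integers such that the entries of $\partial_i$ lie in $\fv^{\delta_i-\delta_{i-1}}+\fw$. Let $M$ be a quasi-regular module with a finite filtration whose factors $M_\alpha$ are killed by $\fw$ and satisfy $\sum\mu(M_\alpha)\le\mu(M)$. Then
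\[
\lambda(H_0(F)\otimes_BM)\ge\frac{\delta_1\cdots\delta_n}{n!}\,\beta_0\,\mu(M).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:chi}(3) it suffices to prove this lower bound for $\chi(M)$. Since $\mu$ is subadditive, Lemmas~\ref{lem:qr}(2) and~\ref{lem:chi}(4) apply at each step of the filtration. We may therefore assume $\fw M=0$, so that $\delta$ is allowed in Notations~\ref{not:G}.

Choose integers $\rho_1,\dots,\rho_{n-1}$ with
\begin{equation}\label{eq:box}
-\delta_{j+1}\le\rho_j\le-\delta_j-1.
\end{equation}
Multiplication of binary linear forms gives a finite flat map $\pi:(\PP^1_\ZZ)^{n-1}\to\PP$ of degree $(n-1)!$ with $\pi^*\cO(1)=\cO(1,\dots,1)$. As in \cite[Theorem 6.1]{ES}, put
\[
\cE=\pi_*\cO(-\rho_1-1,\dots,-\rho_{n-1}-1).
\]
By the K\"unneth formula, $R\Gamma(\PP,\cE(b))$ is a free abelian group placed in degree $\#\{j:\rho_j>b\}$, and $\chi(\cE(b))=\prod_j(b-\rho_j)$.

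By \eqref{eq:box}, this degree is at most $i$ if $b\ge-\delta_i$, and at least $i-1$ if $b<-\delta_i$. Thus $G(0)/G(N)$ has null cohomology in positive degrees, and $G(-N)/G(0)$ has null cohomology in degrees below $-1$. By Lemma~\ref{lem:chi}(1), $H^mG(0)$ is null for $m\ne0$. So $\chi(M,\cE,\delta)\ge0$, that is,
\begin{equation}\label{eq:multiaffine}
(n-1)!\,\chi(M)+\mu(M)\sum_{i=1}^n(-1)^i\beta_i\sum_{b=-\delta_i}^{-1}\ \prod_{j=1}^{n-1}(b-\rho_j)\ge0.
\end{equation}
The left side is affine in each $\rho_j$, and the box \eqref{eq:box} has integer vertices. Hence \eqref{eq:multiaffine} holds at all real points of the box.

Let $\Pi(b)=\prod_{i=1}^n(b+\delta_i)$ and $\Delta(b)=\Pi(b+1)-\Pi(b)$. The values of $\Delta$ at the integers of the $j$-th interval in \eqref{eq:box} add up to $\Pi(-\delta_j)-\Pi(-\delta_{j+1})=0$. So $\Delta$ has a real root $\rho_j$ in that interval. The intervals are disjoint, whence $\Delta(b)=n\prod_j(b-\rho_j)$. For these $\rho_j$, each sum over $b$ in \eqref{eq:multiaffine} equals $\Pi(0)/n$. Since $\sum_{i\ge1}(-1)^i\beta_i=-\beta_0$, we get $n!\,\chi(M)\ge\Pi(0)\beta_0\mu(M)$.
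\end{proof}

We also need an upper bound. A comparison of this kind is used in \cite{OpenAI} as well; we deduce it from \eqref{eq:param} alone.

\begin{lemma}\label{lem:upper}
Let $D$ be a complete local domain with infinite residue field. Let $B$ be a $D$-algebra with a length function on $(B,\n_DB)$ satisfying \eqref{eq:param}. For $z=(z_1,\dots,z_d)$ in $\n_D$ and a finite $D$-module $M$ with $l(M/zM)<\infty$, put
\[
\phi(z;M)=\lim_j j^{-d}\lambda(B\otimes_DM/z^{[j]}M),
\]
where $j$ runs over the powers of $2$. If $D_\q$ is regular for every $\q\in\operatorname{Supp}M$ with $\dim D/\q=d$, then $\phi(z;M)\le e(z;M)$.
\end{lemma}

\begin{proof}
The module $M/z^{[2j]}M$ is filtered by $2^d$ quotients of $M/z^{[j]}M$. By right exactness of the tensor product, the sequence defining $\phi$ is nonincreasing, and $\phi$ is subadditive on right exact sequences. A composition series and (M1) give
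\begin{equation}\label{eq:crude}
\phi(z;M)\le\lambda(B/\n_DB)\,e(z;M).
\end{equation}
In particular $\phi$ vanishes on modules of dimension less than $d$. By a prime filtration we may assume $M=D/\q$, where $\dim D/\q=d$ and $D_\q$ is regular.

By prime avoidance, there is a sequence $y$ in $\q$ which is part of a system of parameters of $D$ and is a regular system of parameters of $D_\q$. After changing $z$ by elements of $\q$, we may assume that $(y,z)$ is a system of parameters of $D$. Write $(y)=\q\cap\fb$ with $\fb\not\subset\q$. By \eqref{eq:param} and associativity,
\begin{equation}\label{eq:assoc}
\phi(z;D/(y))=e(y,z;D)=e(z;D/\q)+\eta,\qquad\eta=\sum_{\q'}e(y;D_{\q'})\,e(z;D/\q').
\end{equation}
Here $\q'$ runs over the other minimal primes of $(y)$, all of which contain $\fb$. If $(y)=\q$ we are done.

Otherwise $d\ge1$, and we pick $b\in\fb\setminus\q$. Let $N$ be a power of $2$. For suitable $\gamma_i\in D$, the elements $z_i'=z_i^N+\gamma_ib$ generate a reduction of $(z^{[N]},b)$ in $D/\q$. Since $\dim D/(\q,b)<d$, (M3) and (M1) give $e(z';D/\q)=o(N^d)$. Now $z'\equiv z^{[N]}$ modulo $\fb$, and $\fb/(y)$ embeds in $D/\q$. So \eqref{eq:assoc} for $z'$, together with \eqref{eq:crude}, gives
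\[
N^d\eta\le\phi(z';D/(y))\le\phi(z';D/\fb)+\phi(z';\fb/(y))=N^d\phi(z;D/\fb)+o(N^d).
\]
Hence $\eta\le\phi(z;D/\fb)$. On the other hand, the last term of the exact sequence $D/(y)\to D/\q\oplus D/\fb\to D/(\q+\fb)\to0$ has dimension less than $d$. Therefore
\[
\phi(z;D/\q)+\phi(z;D/\fb)\le\phi(z;D/(y))=e(z;D/\q)+\eta,
\]
and the lemma follows.
\end{proof}

\section{Cohen--Macaulay fibers and inequalities on multiplicities}\label{se:main}
In positive residue characteristic, the proof of Theorem~A has three steps.
\begin{enumerate}
\item Present $S$ as a quotient, of finite projective dimension, of a ring $U$ in which the relations $x_i\in\n^{t_i}$ already hold.
\item Bound $e(U)$ from below by the multiplicity of a root extension.
\item Apply Section~\ref{se:length} to the resolution of $S$ over $U$ to get $e(S)\ge(1+c)e(U)$.
\end{enumerate}
Residue characteristic zero then follows by specialization. We carry out the three steps under the following assumption.

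\begin{assumption}\label{ass:p}
In addition to Assumption~\ref{ass:main}, the rings $R$ and $S$ are complete, $\dim S=d$, and $K$ is algebraically closed of characteristic $p>0$. We fix $T$ as in Lemma~\ref{lem:Cohen} and write $S=T/J$. We lift $x_i$ to $\xi_i\in\m T$, taking $\xi_i=x_i$ if the $x_i$ lie in $R$.
\end{assumption}

By \eqref{eq:flat} for $T$ and for $S$, the $\xi_i$ minimally generate $\m T$.

\begin{lemma}\label{lem:U}
There is a $T$-regular sequence $f=(f_1,\dots,f_a)$ in $J$ such that, with $U=T/(f)$:
\begin{enumerate}
\item $\dim U=d+c$, $\pd_US=c$ and $JU\subset\n_U^2$; in particular $c\ge0$.
\item For each $i$ with $t_i\ge2$, some member of $f$ is congruent to $\xi_i$ modulo $\n_T^{t_i}$, with different members for different $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h=\dim T/\m T$, and let $y$ lift a regular system of parameters of $T/\m T$. Then $T/(y)$ is flat over $R$ and its closed fiber is a field, so it has embedding dimension $r$. Hence $(\xi,y)$ minimally generates $\n_T$, and $\edim T=r+h$. A minimal $T$-free resolution of $S$ stays exact modulo $\m$, where it resolves the finite length module $S/\m S$. So $\pd_TS=h$.

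For $t_i\ge2$, lift $x_i$ also to $\eta_i\in\n_T^{t_i}$. The elements $\xi_i-\eta_i$ lie in $J$ and are linearly independent modulo $\n_T^2$. Extend them to a sequence $f_1,\dots,f_a$ in $J$ whose image is a basis of $(J+\n_T^2)/\n_T^2$. Fix $N\ge2$ with $N\ge t_i$ for all $i$. Changing the $f_j$ by elements of $J^N$ affects neither this property nor (2).

Suppose that $f_1,\dots,f_{j-1}$ is a regular sequence and that $S$ has projective dimension $h-j+1$ over $T_{j-1}=T/(f_1,\dots,f_{j-1})$. The ideal $JT_{j-1}$ is nonzero and has finite projective dimension. So it contains a nonzerodivisor, by a theorem of Auslander and Buchsbaum. By prime avoidance we can change $f_j$ by an element of $J^N$ to make it a nonzerodivisor on $T_{j-1}$. It is not in the square of the maximal ideal of $T_{j-1}$. Nagata's change of rings theorem \cite[Proposition 3.3.5]{Avramov} then gives $\pd_{T_j}S=\pd_{T_{j-1}}S-1$.

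In the end $\pd_US=h-a$, $\dim U=d+h-a$ and $JU\subset\n_U^2$. As $\edim S=r+h-a$, we have $c=h-a$.
\end{proof}

Since $K$ is infinite, we can choose $z=(z_1,\dots,z_d)$ and $u=(u_1,\dots,u_c)$ in $\n_T$ such that $z$ generates a reduction of $\n$ and $(z,u)$ generates a reduction of $\n_U$. Then $(f,z,u)$ is a system of parameters of $T$, and
\begin{equation}\label{eq:eU}
e(S)=e(z;S),\qquad e(U)=e(f,z,u;T).
\end{equation}

\begin{lemma}\label{lem:eU}
We have $e(U)\ge t_1\cdots t_{r-d}\,e(R)$. If the $x_i$ lie in $R$, then $e(U)\ge e(R_{x,t})$.
\end{lemma}

\begin{proof}
In $T_{\xi,t}$, the member of $f$ attached to $i$ in Lemma~\ref{lem:U}(2) lies in the $t_i$-th power of the maximal ideal. By (M2),
\[
\tau\,e(U)=e(f,z,u;T_{\xi,t})\ge\tau\,e(T_{\xi,t}).
\]
The quotient of $T_{\xi,t}$ by $(W)$ is the regular ring $T/\m T$. Its localization at $(W)$ is the $d$-dimensional ring $R'_{\xi,t}$, where $R'=T_{\m T}$. So (M4) gives $e(U)\ge e(R'_{\xi,t})$.

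The map $R\to R'$ is flat and its closed fiber is a field. Thus $e(R')=e(R)$, and the first claim follows from Lemma~\ref{lem:root}. If $\xi=x$, then $R_{x,t}\to R'_{\xi,t}$ is also flat with a field as closed fiber, which gives the second.
\end{proof}

\begin{proposition}\label{prop:SU}
We have $e(S)\ge(1+c)\,e(U)$.
\end{proposition}

\begin{proof}
If $c=0$ then $S=U$, so assume $c\ge1$. Put $N=\dim T$, and let $\fP$ run over the primes with $\dim T/\fP=N$. By flatness, $\p=\fP\cap R$ satisfies $\dim R/\p=d$.

Let $\q\supset J+\fP$ be a prime with $\dim T/\q=d$. It gives a minimal prime of $S$, so $\q\cap R=\p$. By Lemma~\ref{lem:Cohen}, $T_\q/\p T_\q$ is regular. Hence $\fP$ is the only minimal prime inside $\q$, we have $\fP T_\q=\p T_\q$, and $(T/\fP)_\q$ is regular. Flatness gives $l(T_\fP)=l(R_\p)$ and $l(S_\q)=l(R_\p)\,l(S_\q/\fP S_\q)$. By associativity and \eqref{eq:eU},
\[
e(S)\ge\sum_\fP l(T_\fP)\,e(z;S/\fP S),\qquad e(U)=\sum_\fP l(T_\fP)\,e(f,z,u;T/\fP).
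\]
Fix $D=T/\fP$ and put $\epsilon=e(f,z,u;D)$. It suffices to prove
\begin{equation}\label{eq:goal}
e(z;D/JD)\ge(1+c)\,\epsilon.
\end{equation}

Choose $m\ge1$ with $\n_D^m\subset(u)\n_D^{m-1}+(f,z)$, and let $q>N$. In a module-finite extension domain $D'$ of $D$, choose $q$-th roots $v=(v_1,\dots,v_c)$ of the $u_i$, and $mq$-th roots $w=(w_1,\dots,w_{a+d})$ of the members of $(f,z)$. The ideal $\fc=(v,w)$ has $N$ generators, and
\[
\n_D^m\subset\fc^{\,q}\n_D^{m-1}+\fc^{\,mq}.
\]
By the valuative criterion, $\n_D$ is integral over $\fc^{\,q}$. By Theorem~\ref{thm:BS} we may enlarge $D'$ so that
\begin{equation}\label{eq:deep}
\n_DD'\subset(v)^{q-N}+(w).
\end{equation}
Take $B$ from Theorem~\ref{thm:CLMST} for $D'$, and let $\lambda$ be its length function divided by the rank of $D'$ over $D$. As $K$ is algebraically closed, $(B,\lambda)$ satisfies \eqref{eq:param} for $D$.

Fix $j\ge1$ and consider the $U$-algebra $B_j=B/(f,z^{[j]})B$. We apply Proposition~\ref{prop:lower} to the ring $B_j$, the sequence $v$, the ideal $\fw=(w)$ and the module $M=B_j$. For $F$ we take $P\otimes_UB_j$, where $P$ is the minimal $U$-free resolution of $S$. Let us check the hypotheses.
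\begin{itemize}
\item The complex $P$ has length $c$ and $\beta_0=1$. Its ranks have alternating sum zero because $\dim S<\dim U$. It is split exact off $V(J)$, and $V(J,z)$ is the closed point. So every $F[1/v_k]$ is exact.
\item By \eqref{eq:param} for $D'$, we have $\lambda(B_j/v^{[i]}B_j)=i^cj^d\epsilon/q^c$ for all $i$. So $B_j$ is quasi-regular, with $\mu(B_j)=j^d\epsilon/q^c$.
\item The monomials in $w$ give a filtration of $B_j$ with $j^d(mq)^{a+d}$ cyclic factors killed by $\fw$. On each factor, $\mu$ is at most $\lambda(B/(v,w)B)=\epsilon/(q^c(mq)^{a+d})$. These bounds add up to $\mu(B_j)$.
\item The entries of the differentials of $P$ lie in $\n_U$, and those of the first lie in $\n_U^2$. By \eqref{eq:deep} we may take $\delta_i=(i+1)(q-N)$ for $1\le i\le c$.
\end{itemize}
We conclude that
\[
\lambda\big(B/(J,z^{[j]})B\big)\ge(1+c)\,(q-N)^c\,\frac{j^d\epsilon}{q^c}.
\]
Divide by $j^d$ and apply Lemma~\ref{lem:upper} to $D/JD$. Its regularity hypothesis was verified above. We get $e(z;D/JD)\ge(1+c)(1-N/q)^c\epsilon$, and letting $q\to\infty$ proves \eqref{eq:goal}.
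\end{proof}

\begin{theorem}\label{thm:A}
Adopt Assumption~\ref{ass:main} only, and suppose that $S/\m S$ is Cohen--Macaulay. Then $c\ge0$, and:
\begin{enumerate}
\item $e(S)\ge(1+c)\,t_1\cdots t_{r-d}\,e(R)$.
\item If the $x_i$ lie in $R$, then $e(S)\ge(1+c)\,e(R_{x,t})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Replace $S$ by a complete flat local extension whose closed fiber is an algebraically closed field \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}, and replace $R$ by its completion. This changes neither the hypotheses nor the numbers involved.

If $\dim S/\m S>0$, choose a superficial element $y\in\n\setminus\n^2$ outside the minimal primes of $\m S$. It is a nonzerodivisor on $S/\m S$. So it is a nonzerodivisor on $S$, and $S/yS$ is flat over $R$ with Cohen--Macaulay closed fiber. Moreover $S/yS$ has the same multiplicity and embedding codimension as $S$. We may therefore assume $\dim S=d$. If $\operatorname{char}K>0$, the theorem now follows from Lemmas~\ref{lem:U} and~\ref{lem:eU} and Proposition~\ref{prop:SU}.

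Suppose that $\operatorname{char}K=0$. We specialize to positive characteristic, as is done for Conjecture~\ref{conj:Lech} in \cite[Section 5]{Ma17}. Extend a coefficient field $k$ of $R$ to a coefficient field $K$ of $S$, and replace $R$ by $R\widehat\otimes_kK$. Then $S$ is finite over $R$, and free by the local flatness criterion. Fix a basis $b_1=1,b_2,\dots,b_s$ with $b_i\in\n$ for $i\ge2$. Write $R=K[[X_1,\dots,X_r]]/\fa$, where $\fa\subset(X)^2$. For (1), give every $X_i$ weight $1$. For (2), let $X_i$ map to $x_i$ and give it weight $t_i$.

Choose generators $g_i$ of $\fa$ whose lowest weight forms $g_i^*$ generate the ideal of all lowest weight forms of $\fa$. By the standard basis criterion, this property says exactly that homogeneous generators $(h_{ki}^*)_i$ of the syzygies of the $g_i^*$ lift to relations
\begin{equation}\label{eq:syz}
\sum_ih_{ki}g_i=0,\qquad h_{ki}=h_{ki}^*+\text{terms of higher weight}.
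\end{equation}
Lift the structure constants of $S$ to $K[[X]]$. That they define a commutative ring with unit $b_1$ modulo $(g_i)$ is expressed by finitely many polynomial equations in these lifts, the $g_i$, and some auxiliary series.

Let $z_1,\dots,z_d$ generate a reduction of $\n$, and fix $j\ge1$. Choose $N$ larger than $2$, the $t_i$, and the weights of the $g_i^*$ and of their generating syzygies, and such that $\m^{N-1}S\subset(z^{[j]})$. By Artin approximation \cite[Theorem 1.10]{Artin}, the equations just described, together with \eqref{eq:syz}, have a solution in algebraic power series that agrees with the given one modulo $(X)^N$. These series come from one \'etale neighborhood of the origin, so their coefficients lie in a finitely generated subring $\Lambda\subset K$. Reduce them modulo a maximal ideal of $\Lambda$, with finite residue field $\kappa$. We obtain a quotient $R_\kappa$ of $\kappa[[X]]$, of embedding dimension $r$, and a finite free $R_\kappa$-algebra $S_\kappa$.

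By generic freeness, we can first enlarge $\Lambda$ so that the following hold.
\begin{itemize}
\item Over $\kappa$, the $(h^*_{ki})_i$ still generate the syzygies of the $g_i^*$, and the Hilbert function of the ideal $(g_i^*)$ is unchanged. By \eqref{eq:syz}, $R_\kappa$ and $R$ then have the same weighted Hilbert function. So $\dim R_\kappa=d$. In case (1) we get $e(R_\kappa)=e(R)$, and in case (2) we get $e((R_\kappa)_{X,t})=e(R_{x,t})$ from \eqref{eq:weighted}.
\item The finite-dimensional algebra $S_\kappa/(X)^N$ is the reduction of a free $\Lambda$-form of $S/(X)^N$, and the following properties are inherited from $S/(X)^N$. The ideal $\n=(X,b_2,\dots,b_s)$ is nilpotent of colength one and contains $z$; we have $(x)=(X)$, $x_i\in\n^{t_i}$ and $(X)^{N-1}\subset(z^{[j]})$; and the colengths of $\n^2$ and $(z^{[j]})$ are unchanged.
\end{itemize}
Lift $x$ and $z$ to $S_\kappa$, taking $x=X$ in case (2). By Nakayama's lemma, $R_\kappa\to S_\kappa$ satisfies Assumption~\ref{ass:main} with the same $t_i$ and $c$, and
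\[
e(S_\kappa)\le e(z;S_\kappa)\le j^{-d}\,l(S_\kappa/z^{[j]}S_\kappa)=j^{-d}\,l(S/z^{[j]}S).
\]
By the case of positive characteristic, $c\ge0$ and the asserted lower bound holds for the right side. As $j\to\infty$, the right side tends to $e(S)$ by (M1).
\end{proof}

\begin{proposition}\label{prop:sharp}
For every local ring $R$, all $t_1\le\dots\le t_r$ and every $c\ge0$, equality holds in Theorem~\ref{thm:A}\textup{(1)} for some $S$ and $x$ with $\dim S=\dim R$. The same is true of Theorem~\ref{thm:A}\textup{(2)}, with any prescribed minimal generators $x$ of $\m$.
\end{proposition}

\begin{proof}
The ring $S=R_{x,t}[Y_1,\dots,Y_c]/(Y)^2$ is free over $R$. It has embedding dimension $r+c$ and multiplicity $(1+c)e(R_{x,t})$, which settles (2). For (1), first pass to $R[X]_{\m R[X]}$ to make the residue field infinite. Then choose $x$ so that its last $d$ members generate a reduction, and apply Lemma~\ref{lem:root}.
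\end{proof}

\section{Arbitrary closed fibers}\label{se:fibers}
We begin with the graded case. The divisibility proved below extends to positive dimension the bound $l(S/\m S)\ge\tau$ of \cite{Hanes} that is used in \cite{Meng}.

\begin{theorem}\label{thm:B}
Adopt Assumption~\ref{ass:main}, with $S$ the completion of a standard graded $K$-algebra $S_g$ at its homogeneous maximal ideal, and with $x_i\in S_g$ a form of degree $t_i$. Then $\tau$ divides $e(S/\m S)$, and $e(S)\ge t_1\cdots t_{r-d}\,e(R)$.
\end{theorem}

\begin{proof}
Put $I=(x)S_g$ and $A=S_g/I$. By \eqref{eq:flat}, each $I^j/I^{j+1}$ is a graded free $A$-module, and the special fiber ring of $I$ is $\gr_\m(R)\otimes_kK$. Let $\Gamma$ be a standard set for this ring with respect to the generators $x_i$, decomposed as in \eqref{eq:Stanley}. Its monomials of degree $j$ give a basis of $I^j/I^{j+1}$. If $W_i$ has weight $t_i$, the Hilbert series therefore satisfy
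\[
HS_{S_g}(\zeta)=HS_A(\zeta)\sum_\alpha\frac{\zeta^{\operatorname{wt}(u_\alpha)}}{\prod_{i\in\sigma_\alpha}(1-\zeta^{t_i})}.
\]
Comparing leading coefficients at $\zeta=1$ gives
\[
e(S)=e(A)\sum_{|\sigma_\alpha|=d}\ \prod_{i\in\sigma_\alpha}t_i^{-1}\ge\frac{e(A)\,e(R)}{t_{r-d+1}\cdots t_r}.
\]
It remains to show that $\tau$ divides $e(A)$.

Write $S_g$ as a quotient of a standard graded polynomial ring $Q$, and lift $x_i$ to a form $f_i$. We may assume that $f_1,\dots,f_r$ is a regular sequence: adjoin new variables $Y_i$ mapping to zero, and add $Y_i^{t_i}$ to $f_i$. Put $Q_i=Q/(f_1,\dots,f_i)$ and $J_i=\ker(Q_i\to A)$. The $i$-th coordinate of $J_0\to I/I^2\cong A^r$ induces a map $J_{i-1}\to A$ sending $f_i$ to $1$. As in \cite{Vas}, this map splits the exact sequence
\[
0\to A\xrightarrow{f_i}J_{i-1}/f_iJ_{i-1}\to J_i\to0.
\]
If $J_{i-1}$ has finite projective dimension over $Q_{i-1}$, then the middle term has finite projective dimension over $Q_i$, and hence so has $J_i$. By induction, $A$ has a finite graded free resolution over $Q_r$. Thus
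\[
HS_A(\zeta)=\frac{h(\zeta)\prod_i(1+\zeta+\dots+\zeta^{t_i-1})}{(1-\zeta)^{\dim Q_r}}
\]
with $h\in\ZZ[\zeta]$. Cancelling the factors $1-\zeta$ of $h$ shows that $e(A)$ is a multiple of $\tau$.
\end{proof}

For the counterexamples we construct $S$ away from a closed subset and then extend it. For a Noetherian scheme $\Omega$, let $K_0(\Omega)$ be the Grothendieck group of perfect complexes. By \cite[Proposition 5.2.2]{TT}, a perfect complex on an open subset $\Omega\subset\Spec U$ extends to a perfect complex over $U$ if and only if its class lies in the image of $K_0(U)\to K_0(\Omega)$. We write $K_\bullet(w)$ for the Koszul complex on a sequence $w$.

\begin{lemma}\label{lem:extend}
Let $R\to U$ be a flat local map whose closed fiber is Cohen--Macaulay of dimension $n\ge1$. Let $w=(w_1,\dots,w_n)$ lift a system of parameters of the fiber, and put $g=w_n$ and $\Omega=\Spec U\setminus V(w)$. Let $E$ be a module-finite $U[1/g]$-algebra killed by $w_1,\dots,w_{n-1}$, viewed as a coherent sheaf on $\Omega$. Assume:
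\begin{enumerate}
\item $E$ is flat over $R$;
\item $\pd_{U[1/g]}E\le n$;
\item $[E]=0$ in $K_0(\Omega)$.
\end{enumerate}
Then there is a module-finite local $U$-algebra $S$, flat over $R$ and with the same residue field as $U$, whose underlying sheaf of modules restricts to $E$ on $\Omega$.
\end{lemma}

\begin{proof}
By (2) and (3), there is a minimal finite free complex $P$ over $U$ with $P|_\Omega\simeq E$. We first arrange that $P$ lies in homological degrees $0,\dots,n$.

Let $L$ be any minimal finite free complex, with lowest nonzero term in degree $i$, and suppose that $H^{-i}(\Omega,L)=0$. Then the map
\[
\varinjlim_j\Hom_{D(U)}\big(K_\bullet(w^{[j]})[i],L\big)=H^{-i}_{(w)}(L)\longrightarrow H_i(L)
\]
is onto. So some map from a finite sum of copies of $K_\bullet(w^{[j]})[i]$ to $L$ is onto on $H_i$. The minimal model of its cone agrees with $L$ on $\Omega$ and lies in degrees greater than $i$. Its top degree is at most the larger of $i+n+1$ and the top degree of $L$.

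The support of $E$ is closed in $\Omega$ and lies in the affine open set $\Spec U[1/g]$. Hence $H^m(\Omega,P)=0$ for $m>0$. By (2), the dual complex satisfies $H^m(\Omega,P^*)=0$ for $m>n$. Apply the above operation to $P$ until it lies in degrees $\ge0$. Then apply it to $P^*$ until that lies in degrees $\ge-n$; this creates no terms of $P^*$ in positive degrees. Now $P$ lies in degrees $0,\dots,n$.

By (1), the homology of $P/\m P$ in positive degrees has finite length. It vanishes by the acyclicity lemma, since $U/\m U$ has depth $n$. Put $M=H_0(P)$. Then $\operatorname{Tor}_1^R(M,k)=0$, so $M$ is flat over $R$, and $M|_\Omega\cong E$.

It remains to produce a ring. For large $j$, $M$ is a module over $D=U/(w_1^j,\dots,w_{n-1}^j)$, and $M[1/g]=E$. Choose a commutative $D$-bilinear product $\circ$ on $M$ that localizes to $g^\alpha$ times the product of $E$, and an element $m_0\in M$ with image $g^\beta\in E$. Choose $\gamma\ge1$ such that $g^\gamma$ kills the $g$-power torsion of $M$. Then the product $m*m'=g^\gamma(m\circ m')$ is associative, and $m_0*m=g^Nm$ for all $m$, where $N=\alpha+\beta+\gamma$.

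Adjoining a unit makes $D\oplus M$ a finite $D$-algebra. It is local with the same residue field as $D$, because $M*M\subset gM$. The element $(g^N,-m_0)$ kills $M$, so its $D$-multiples form an ideal. Let $S$ be the quotient by this ideal. Since $g$ is a nonzerodivisor on $D$, there is an exact sequence
\[
0\to M\to S\to D/g^ND\to0.
\]
The last term is flat over $R$, as $w$ is a regular sequence on the closed fiber, and it vanishes on $\Omega$. So $S$ has the required properties.
\end{proof}

Below, the \emph{origin} of a quotient of a polynomial ring over a local ring is the ideal generated by the maximal ideal of the base and all the variables.

\begin{theorem}\label{thm:Cp}
Let $(R,\m)$ be a local ring of prime characteristic $p$, with $d=\dim R$ and $\m=(x_1,\dots,x_r)$. Let $u$ be a system of parameters, and let $q$ be a power of $p$ with $x_i^q\in(u)\m$ for all $i$. For every $t\ge1$ there is a flat local map $R\to(S,\n)$ with $\dim S=d+1$, $\m\subset\n^t$ and
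\[
e(S)\le q^{r(d+1)}e(u;R).
\]
In particular, \eqref{eq:Meng} fails for some flat local extension of $R$ unless $R$ is regular.
\end{theorem}

\begin{proof}
Write $x_i^q=\sum_{j\le d}\alpha_{ij}u_j$ with $\alpha_{ij}\in\m$, and put $\alpha_{i,d+1}=\alpha_{i,d+2}=0$. Let $R_1=R[y_1,\dots,y_d]/(y_j^{tq}-u_j)$, so that $e(y_1,\dots,y_d;R_1)=e(u;R)$. Take variables $s_i$ and $v_{ij}$, for $1\le i\le r$ and $1\le j\le d+2$. Let $U$ be the localization at the origin of
\[
R_1[y_{d+1},y_{d+2},s_i,v_{ij}]\Big/\Big(s_i^t+\sum_{j=1}^{d+2}y_j^tv_{ij}-x_i:\ 1\le i\le r\Big).
\]
The relations are monic in the $s_i$. So $U$ is flat over $R$, and its closed fiber is a complete intersection of dimension $n=r(d+2)+2$. Clearly $\m\subset\n_U^t$. For $w$ take the elements $w_{ij}=v_{ij}^q-\alpha_{ij}$, followed by $y_{d+1}$ and $g=y_{d+2}$. Raising the relations to the $q$-th power gives
\begin{equation}\label{eq:frob}
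s_i^{tq}+\sum_jy_j^{tq}w_{ij}=0.
\end{equation}

Let $G=U/(s_i,w_{ij})$. Its support in $\Omega$ is covered by the open sets $y_h\ne0$, for $h=d+1,d+2$. Solving the relations for the $v_{ih}$ shows that $U[1/y_h]$ is a localization of the polynomial ring over $R_1$ in the remaining variables. By \eqref{eq:frob}, $G[1/y_h]$ is defined in it by the $s_i$ and the $w_{ij}$ with $j\ne h$. These form a regular sequence of length $n-2$. So $G|_\Omega$ is perfect, and $y_{d+1}$ is a nonzerodivisor on it.

Put $E=(G/y_{d+1}G)[1/g]$. Then $\pd_{U[1/g]}E\le n-1$, and $[E]=[G|_\Omega]-[G|_\Omega]=0$. If $R_2$ is the localization of $R_1[g]$ at the origin, then
\[
E\cong R_2[1/g][v_{ij}:j\le d+1]/(w_{ij}:j\le d+1),
\]
which is free of rank $q^{r(d+1)}$ over $R_2[1/g]$. In particular $E$ is flat over $R$.

Let $S$ be given by Lemma~\ref{lem:extend}. It is killed by powers of the $w_{ij}$ and of $y_{d+1}$, so it is finite over $R_2$. As $S[1/g]\cong E$ and $g$ is a nonzerodivisor on $R_2$, we get $\dim S=d+1$ and
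\[
e(S)\le e(y_1,\dots,y_d,g;S)=q^{r(d+1)}e(u;R).
\]
This bound is independent of $t$, whereas the right side of \eqref{eq:Meng} is $t^{\ecodim R}e(R)$.
\end{proof}

The last example does not use the Frobenius map, so it also covers characteristic zero.

\begin{theorem}\label{thm:C0}
Let $k$ be a field and $R=k[x_1,x_2]/(x_1^2,x_2^2)$. For every $t\ge2$ there is a flat local map $R\to(S,\n)$ with $\dim S=1$, $\m\subset\n^t$ and $e(S)\le16(t-1)\,e(R)$. For $t\ge15$ this is less than $t^2e(R)$.
\end{theorem}

\begin{proof}
Put $s=t-1$, and let $U$ be the localization at the origin of
\[
R[a,b,u_1,u_2,v_1,v_2]/(a^su_1+b^sv_1-x_1,\ a^su_2+b^sv_2-x_2).
\]
The two relations form a regular sequence modulo $\m$. So $U$ is flat over $R$, both $U$ and its closed fiber are complete intersections of dimension $4$, and $\m\subset\n_U^t$. Let $\Omega$ be the punctured spectrum of $U$.

Let $h\in k[a,b]$ vanish at the origin and be prime to $ab$. For $\gamma=(\gamma_1,\gamma_2)\in\ZZ^2$, put
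\[
E(h,\gamma)=U[1/ab]/(h,\ a^su_1-\gamma_1x_1,\ a^su_2-\gamma_2x_2).
\]
In this ring $u_i=\gamma_ix_i/a^s$ and $v_i=(1-\gamma_i)x_i/b^s$ are nilpotent, and
\begin{equation}\label{eq:E}
E(h,\gamma)\cong R\otimes_k\big(k[a,b]_{(a,b)}/(h)\big)[1/ab].
\end{equation}
So $E(h,\gamma)$ is flat over $R$ and is supported at finitely many closed points of $\Omega$. At these points its three equations form a regular sequence. Let $[h,\gamma]\in K_0(\Omega)$ be its class. The class of such a complete intersection is additive under products in each of the three equations. We establish two further relations, writing $\mathbf 0=(0,0)$ and $\mathbf 1=(1,1)$.

First, since $x_i^2=0$,
\[
\big(a^su_i-(\gamma_i+1)x_i\big)\big(a^su_i-(\gamma_i-1)x_i\big)=(a^su_i-\gamma_ix_i)^2.
\]
So the second difference of $[h,\gamma]$ in each $\gamma_i$ vanishes. Hence $[h,\gamma]=\theta_0+\gamma_1\theta_1+\gamma_2\theta_2+\gamma_1\gamma_2\theta_3$, with classes $\theta_i$ depending only on $h$. Substituting gives
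\begin{equation}\label{eq:rel1}
\begin{aligned}
{}[h,(3,0)]+[h,(1,4)]&=4[h,\mathbf 1]-2[h,\mathbf 0],\\
{}[h,(-2,1)]+[h,(0,-3)]&=4[h,\mathbf 0]-2[h,\mathbf 1].
\end{aligned}
\end{equation}

Second, we claim that
\begin{equation}\label{eq:rel2}
[h,\mathbf 1]=[h',\mathbf 1]\ \text{ if }h\equiv h'\bmod a^{4s},\qquad[h,\mathbf 0]=[h',\mathbf 0]\ \text{ if }h\equiv h'\bmod b^{4s}.
\end{equation}
By symmetry it suffices to prove the first statement. Let $\Omega_i=\{u_i\ne0\}$ and $\Omega'=\Omega_1\cup\Omega_2$. The complex $K_\bullet(h,v_1,v_2)$ has class zero. Its support in $\Omega$ is the disjoint union of the support of $E(h,\mathbf 1)$, which misses $\Omega'$, and of $V(a,b,v_1,v_2)\cap\Omega$, which lies in $\Omega'$. So on $\Omega$ it is the direct sum of $E(h,\mathbf 1)$ and a complex determined by $K_\bullet(h,v_1,v_2)|_{\Omega'}$. This restriction is the cone of multiplication by $h$ on $L=K_\bullet(v_1,v_2)|_{\Omega'}$. It is therefore enough to show that $a^{4s}$ acts as zero on $L$ in the derived category.

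The relation $(a^su_i+b^sv_i)^2=0$ shows that $a^{2s}\in(v_i)$ on $\Omega_i$, so $a^{2s}$ acts as zero on $L|_{\Omega_i}$. The case $i=1$ shows that $a^{2s}:L\to L$ factors through the complex of local cohomology sheaves of $L$ with supports in $\Omega'\setminus\Omega_1$. This closed set lies in $\Omega_2$, so $a^{2s}$ kills that complex. Thus $a^{4s}$ is zero on $L$, and \eqref{eq:rel2} follows.

Now take $h_1=b^{4s}+a^{8s}$ and $h_2=a^{4s}+b^{8s}$. Then $h_2\equiv h_1^2$ modulo $a^{4s}$, and $h_1\equiv h_2^2$ modulo $b^{4s}$. By \eqref{eq:rel2}, $[h_2,\mathbf 1]=2[h_1,\mathbf 1]$ and $[h_1,\mathbf 0]=2[h_2,\mathbf 0]$. Put
\[
E=E(h_1,(3,0))\times E(h_1,(1,4))\times E(h_2,(-2,1))\times E(h_2,(0,-3)).
\]
By \eqref{eq:rel1},
\[
[E]=4[h_1,\mathbf 1]-2[h_1,\mathbf 0]+4[h_2,\mathbf 0]-2[h_2,\mathbf 1]=0.
\]
The annihilator of $E$ in $U$ has height three, so it contains the first three members of a system of parameters. Lemma~\ref{lem:extend} now gives a one-dimensional flat local $R$-algebra $S$ with $\m\subset\n^t$. Both $h_1$ and $h_2$ have order $4s$. By \eqref{eq:E} and associativity, each of the four factors of $E$ contributes $4s\,l(R)$ to $e(\n_US)$. Hence $e(S)\le e(\n_US)=16s\,e(R)$.
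\end{proof}

\begin{thebibliography}{99}

\bibitem{Artin}
M.~Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969), 23--58.

\bibitem{Avramov}
L.~L. Avramov, \emph{Infinite free resolutions}, in Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998, 1--118.

\bibitem{AFH}
L.~L. Avramov, H.-B. Foxby and B.~Herzog, \emph{Structure of local homomorphisms}, J. Algebra \textbf{164} (1994), 124--145.

\bibitem{CLMST}
H.~Cai, S.~Lee, L.~Ma, K.~Schwede and K.~Tucker, \emph{Perfectoid signature, perfectoid Hilbert--Kunz multiplicity, and an application to local fundamental groups}, arXiv:2209.04046.

\bibitem{ES}
D.~Eisenbud and F.-O. Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. \textbf{22} (2009), 859--888.

\bibitem{GO}
O.~Gabber and F.~Orgogozo, \emph{Sur la $p$-dimension des corps}, Invent. Math. \textbf{174} (2008), 47--80.

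\bibitem{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique} III$_1$ and IV$_1$, Publ. Math. IH\'ES \textbf{11} (1961) and \textbf{20} (1964).

\bibitem{Hanes}
D.~Hanes, \emph{Length approximations for independently generated ideals}, J. Algebra \textbf{237} (2001), 708--718.

\bibitem{Heitmann}
R.~C. Heitmann, \emph{The plus closure in mixed characteristic}, J. Algebra \textbf{193} (1997), 688--708.

\bibitem{HUB}
J.~Herzog, B.~Ulrich and J.~Backelin, \emph{Linear maximal Cohen--Macaulay modules over strict complete intersections}, J. Pure Appl. Algebra \textbf{71} (1991), 187--202.

\bibitem{IMW}
S.~B. Iyengar, L.~Ma and M.~E. Walker, \emph{Multiplicities and Betti numbers in local algebra via lim Ulrich points}, arXiv:2104.10140.

\bibitem{Lech60}
C.~Lech, \emph{Note on multiplicities of ideals}, Ark. Mat. \textbf{4} (1960), 63--86.

\bibitem{Lech64}
C.~Lech, \emph{Inequalities related to certain couples of local rings}, Acta Math. \textbf{112} (1964), 69--89.

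\bibitem{Ma17}
L.~Ma, \emph{Lech's conjecture in dimension three}, Adv. Math. \textbf{322} (2017), 940--970.

\bibitem{Ma23}
L.~Ma, \emph{Lim Ulrich sequences and Lech's conjecture}, Invent. Math. \textbf{231} (2023), 407--429.

\bibitem{Ma26}
L.~Ma, \emph{Counterexamples to Peskine--Szpiro's conjectures on modules of finite projective dimension}, arXiv:2608.24018.

\bibitem{Mat}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1989.

\bibitem{Meng}
C.~Meng, \emph{Strongly Lech-independent ideals and Lech's conjecture}, arXiv:2112.09849.

\bibitem{Nagata}
M.~Nagata, \emph{Local rings}, Interscience, 1962.

\bibitem{OpenAI}
OpenAI, \emph{Lech's multiplicity conjecture}, preprint, September 23, 2026, \url{https://github.com/openai/math}.

\bibitem{RS}
P.~C. Roberts and V.~Srinivas, \emph{Modules of finite length and finite projective dimension}, Invent. Math. \textbf{151} (2003), 1--27.

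\bibitem{TT}
R.~W. Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, in The Grothendieck Festschrift III, Progr. Math. 88, Birkh\"auser, 1990, 247--435.

\bibitem{Vas}
W.~V. Vasconcelos, \emph{Ideals generated by $R$-sequences}, J. Algebra \textbf{6} (1967), 309--316.

\end{thebibliography}

\end{document}
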